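\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\XX}{{\cal X}}
\newcommand{\LL}{{\cal L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1:}\,}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{A Dichotomy for Equality Testing in Communication Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Players sitting at the vertices of a connected graph $G$ hold $n$-bit
strings and want to check, deterministically, that these are identical.
They must send at least $fc(G)n$ bits, where $fc(G)$ is the fractional cut
packing number of $G$. When is this bound exact up to an additive
constant? We answer this for every graph. If the vertex set has no
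partition into three or more sets that are tight for the cut linear
program, then $fc(G)n+O(1)$ bits suffice. Otherwise
$fc(G)n+\Omega(\log^* n)$ bits are needed. For example, the complexity for
$K_{s,t}$ is $tn+O(1)$ whenever $t>s$, whereas the excess is unbounded for
every Hamiltonian graph. The protocol replaces Behrend's construction, and
its loss of order $\sqrt n$, by a cascade of tests over a fixed finite
field.
\end{abstract}

\section{The problem}

Each vertex of a connected graph $G=(V,E)$ with $k\geq 2$ vertices is a
player who holds a string of $n$ bits. The players exchange bits along the
edges, following a deterministic protocol, and all of them must accept if
and only if the $k$ strings coincide. As in \cite{AES} the protocol is
static: who sends a bit to whom at each step is fixed in advance. Let
$f(n,G)$ be the least total number of bits in such a protocol. (Telling
everybody the outcome takes fewer than $2k$ more bits.)

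Comparing the strings along a spanning tree costs $(k-1)n$ bits. Liang and
Vaidya \cite{LV} discovered that this is not optimal for complete graphs.
Alon, Efremenko and Sudakov \cite{AES} studied general graphs, and proved
that $f(n,G)\geq fc(G)n$, where $fc(G)$ is defined below. Using graphs of
Ruzsa--Szemer\'edi type \cite{RS} they matched this bound up to
$O(\sqrt n)$ for Hamiltonian graphs, for complete bipartite graphs and for
certain subdivisions, and asked whether $f(n,G)/n$ always tends to $fc(G)$.
A positive answer is implicit in work of Vrana and Christandl \cite{VC} on
entanglement distillation. See \cite{ER} for a recent account of the
problem and of its broadcast version.

The matching protocols rest on the method of Behrend \cite{Be}, and inherit
from it a loss of order $\sqrt n$. Our subject is the {\em overhead}
$f(n,G)-fc(G)n$. For the triangle it is unbounded, by the triangle removal
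lemma. We show that a removal lemma is the only possible obstruction: when
it does not apply, the overhead is bounded by a constant.

Throughout the paper $G$ is fixed, $n$ is large, and implied constants may
depend on $G$. Logarithms are binary, and $\log^* n$ is the number of times
the logarithm must be applied to $n$ to reach a value at most $1$.

\section{Results}

For $S\subseteq V$ let $\delta(S)$ be the set of edges with exactly one end
in $S$. It is a {\em cut} if $S\neq\emptyset,V$.

\begin{definition}
A {\em cover} is a weighting $w:E\to[0,\infty)$ giving every cut weight at
least $1$. Let $fc(G)$ be the minimum total weight of a cover. A set $S$ is
{\em tight} if $w(\delta(S))=1$ for every cover $w$ of minimum weight. A
{\em tight partition} is a partition of $V$ into at least three tight sets.
\end{definition}

By duality, $fc(G)$ is also the maximum total weight of a {\em packing},
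that is, of a nonnegative weighting of the cuts in which the cuts through
any edge have total weight at most $1$. Our main result is the following.

\begin{theo}
\label{main}
Let $G$ be a connected graph.
\begin{enumerate}
\item
If $G$ has no tight partition, then $f(n,G)=fc(G)n+O(1)$, and this is
attained by a protocol with a single round.
\item
If $G$ has a tight partition, then $f(n,G)\geq fc(G)n+\Omega(\log^* n)$.
\end{enumerate}
\end{theo}

A tripartite graph on $N$ vertices with $\varepsilon N^2$ edges, each in
exactly one triangle, gives a protocol for $K_3$ with overhead
$O(\log(1/\varepsilon))$. Hence one cannot replace $\log^* n$ in part 2 by a
faster growing function without improving the bound of Fox \cite{Fo} for
the Ruzsa--Szemer\'edi problem.

For the three families treated in \cite{AES} the theorem reads as follows.

\begin{coro}
\label{cor} $~$
\begin{enumerate}
\item
The overhead is $\Omega(\log^* n)$ if $k\geq3$ and $fc(G)=k/2$, and in
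particular if $G$ is Hamiltonian. The same holds whenever $fc(G)$ is not an
integer.
\item
If $t>s\geq1$, then $f(n,K_{s,t})=tn+O(1)$.
\item
Let $G$ be $2$-edge connected, and suppose that its vertices of degree at
least $3$ form an independent set. Then $f(n,G)=|E|n/2+O(1)$ if and only if
$G$ arises from a $3$-edge connected loopless multigraph by subdividing
each edge once.
\end{enumerate}
\end{coro}

In both cases of Theorem \ref{main} the overhead is a lower order term. The
next statement is in essence the combinatorial content of \cite{VC}. We
record it because it follows in a few lines from one of our lemmas.

\begin{prop}
\label{first}
Every connected graph satisfies $f(n,G)\leq fc(G)n+O(\sqrt n)$.
\end{prop}

\section{Proofs}

\subsection{Preliminaries}

We begin with the usual cut and paste argument. The {\em run on $x$} is the
execution of the protocol in which all players hold $x$.

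\begin{lemma}
\label{paste}
Fix a correct protocol, a partition $S_1,\ldots,S_r$ of $V$ and strings
$x_1,\ldots,x_r$. Suppose that for all $i\neq j$ the bits exchanged between
$S_i$ and $S_j$ are the same in the runs on $x_i$ and on $x_j$. Then
$x_1=\cdots=x_r$.
\end{lemma}

\pf{Proof} Give $x_i$ to the players of $S_i$. By induction on time, each
of them sees exactly what he sees in the run on $x_i$. Thus everybody
accepts. \done

With $r=2$ this shows that every cut carries at least $n$ bits, which gives
the bound $f(n,G)\geq fc(G)n$ of \cite{AES}.

By strict complementarity in linear programming \cite{GT} there are a
rational minimum cover $w$ and a maximum packing $g$ such that, for every
cut $\delta(S)$, exactly one of $w(\delta(S))>1$ and $g(S)>0$ holds. Here
$g(S)$ is the weight of the cut $\delta(S)$. Fix $w$ and $g$. By
complementary slackness,
\begin{equation}
\label{slack}
S \mbox{ is tight}\iff w(\delta(S))=1\iff g(S)>0,
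\end{equation}
and if $w(e)>0$ then the cuts containing $e$ have total $g$-weight exactly
$1$.

Let $\lambda$ be a common denominator of the values of $w$, and let $H$ be
the multigraph with $\lambda w(e)$ copies of each edge $e$. It has
$\lambda\, fc(G)$ edges. Its tight cuts have exactly $\lambda$ edges, and
all other cuts have at least $\lambda+1$.

\begin{lemma}
\label{bags}
Suppose $G$ has no tight partition. Then $V$ can be partitioned into
$fc(G)+1\geq2$ nonempty sets, called {\em bags}, which are the nodes of a
tree, so that the following hold. Every edge of $H$ joins two adjacent
bags, two adjacent bags are joined by exactly $\lambda$ edges of $H$, and
two vertices of the same bag are joined by $\lambda+1$ edge-disjoint paths
in $H$.
\end{lemma}

\pf{Proof} Fix a vertex $v_0$, and let $\LL$ be the family of tight sets
not containing it. Suppose $S,T\in\LL$ intersect and neither contains the
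other. Submodularity of $w(\delta(\cdot))$, applied to $S,T$ and to
$S,V-T$, shows that the four nonempty sets $S\cap T$, $S-T$, $T-S$ and
$V-(S\cup T)$ define cuts of weight $1$. By (\ref{slack}) they form a tight
partition, a contradiction. So $\LL$ is laminar.

The {\em children} of $S\in\LL\cup\{V\}$ are the maximal members of $\LL$
properly contained in $S$. This defines a tree. Let $B_S$ consist of the
vertices of $S$ lying in no child. If $B_S$ were empty, then $S\neq V$, and
$V-S$ together with the children of $S$ would be a tight partition. Thus
the sets $B_S$ are nonempty, and we take them as the bags.

We claim that $g=1$ on $\LL$. Proceed from the leaves up. Let
$S\in\LL\cup\{V\}$, and assume that $g=1$ on all members properly contained
in a child of $S$. Let $U$ be the union of the children $T$ of $S$ with
$g(T)<1$, and suppose $U\neq\emptyset$. For an edge from such a child $T$
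to $S-U$, the cuts containing it have total $g$-weight $g(T)$ plus an
integer. This is not $1$, since $0<g(T)<1$, and so $w$ vanishes on that
edge. Therefore
$$
w(\delta(U))+w(\delta(S-U))=w(\delta(S))\leq1 .
$$
But $U$ and $S-U\supseteq B_S$ are nonempty, so both terms on the left are
at least $1$. This contradiction proves the claim.

It follows that $fc(G)=|\LL|$, and that each edge of $H$ lies in exactly
one cut $\delta(S)$ with $S\in\LL$. Such an edge joins $B_S$ to the bag of
the parent of $S$. Finally, no tight cut separates two vertices of a bag,
so the last assertion follows from Menger's Theorem. \done

Write $E(v)$ for the set of edges and loops at a vertex $v$. If the rows of
a matrix $L$ are indexed by edges, $L_X$ is the submatrix with rows in $X$.
A quadratic form {\em on $X$} is one in the variables $z_e$, $e\in X$, and
we apply it to longer vectors by restriction.

Semidefinite forms that split into one term per vertex are the main tool of
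\cite{VC}, where they come from orthogonal representations. We need a
version that is sensitive to local connectivity, and obtain it by the
rubber band method of Linial, Lov\'asz and Wigderson \cite{LLW}.

\begin{lemma}
\label{rubber}
Add $d$ loops to $H$ at a vertex $\rho$. There are rational quadratic forms
$A_v$ on $E(v)$, for $v\in V$, and an integer matrix $L$ with $d$ columns
and one row for each edge or loop, with the following properties.
\begin{enumerate}
\item
$A=\sum_vA_v$ is positive semidefinite, and its kernel is the column space
of $L$. It is positive definite on the vectors that vanish on the loops.
\item
$L_{E(\rho)}$ has rank $d$. If $v\neq\rho$ is joined to $\rho$ by $j\leq d$
edge-disjoint paths, then $L_{E(v)}$ has rank at least $j$.
\end{enumerate}
\end{lemma}

\pf{Proof} Let $R$ be the set of loops. For positive parameters $t_{vef}$
put
$$
W(z)=\sum_v\ \sum_{\{e,f\}\subseteq E(v)}t_{vef}(z_e-z_f)^2 .
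$$
As $H$ is connected, $W$ vanishes only on constant vectors. Hence for each
$x\in\mathbb{R}^R$ it has a unique minimizer $z=Lx$ subject to $z_R=x$, and
the entries of $L$ are rational functions of the parameters, with rational
coefficients. Let $A_v$ be the inner sum above, except that from $A_\rho$
we subtract $W(Lz_R)$. Then $A(z)=W(z)-W(Lz_R)$, which gives the first
property. Also $L_R$ is the identity.

Given $j$ edge-disjoint paths from $\rho$ to $v$, put loop number $i$ at
the start of path number $i$. Give the parameter the value $1$ for
consecutive pairs on these paths, at the vertex where the path passes
between them, and the value $\xi$ in all other cases. The vector that
equals $x$ on $R$, $x_i$ along path $i$ and $0$ elsewhere has $W=O(\xi)$.
So consecutive entries of $Lx$ along a path differ by $O(\sqrt\xi)$. As
$\xi\to0$, the minor of $L$ formed by the last edges of the paths and the
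first $j$ columns thus tends to $1$. It is therefore a nonzero rational
function of the parameters. Choose positive rational parameters at which
none of these finitely many minors vanishes, and then multiply $L$ by a
common denominator. \done

\pf{Proof of Proposition \ref{first}} Apply Lemma \ref{rubber} with
$d=\lambda$, so that every $L_{E(v)}$ has rank $\lambda$. Put
$D=\lceil\sqrt n\,\rceil$ and $M=2^{\lceil n/(\lambda D)\rceil}$, and write
an input as $(x_1,\ldots,x_D)$ with $x_i\in\{0,\ldots,M-1\}^\lambda$. The
ends of each edge $e$ of $H$ compare the $D$ integers $L_ex_i$. In
addition, the players compare the $k$ numbers $\sum_iA_v(Lx_i)$, $v\in V$,
along a spanning tree. This takes $fc(G)n+O(\sqrt n)$ bits.

If all comparisons succeed, there are vectors $z_i$ agreeing on each $E(v)$
with $Lx_i^v$, where $x^v$ is the input of $v$, and
$\sum_iA(z_i)=\sum_iA(Lx_i^\rho)=0$. Hence $z_i=Ly_i$ for some $y_i$, and
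$x_i^v=y_i$ for all $v$. \done

\subsection{The upper bound}

The protocol just described works over the integers, and wastes a constant
number of bits on each coordinate. To waste nothing we reduce all messages
modulo a fixed prime. It turns out that the quadratic identity survives,
provided players {\em in the same bag} agree on the carries. Sending the
carries would overload the tight cuts. Instead we compare them by a shorter
instance of the same test, in which they occupy an extra variable. This
variable is checked within each bag, although the messages on a tight cut
are independent of it. The carries of the second instance are compared by a
third, and so on, until the length is constant.

Among the ingredients, carry vectors are used in the protocols of
\cite{LPS}, control of letter frequencies goes back to Salem and Spencer
\cite{SS}, and the coloring in Lemma \ref{stage} is a standard way to
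reconcile close strings, see \cite{Or}.

Assume that $G$ has no tight partition. Let $m$ be the number of bags and
put $\Lambda=\lambda m$. Write $B\sim B'$ for adjacent bags, $C_{BB'}$ for
the set of edges between them, and $E(B)=\bigcup_{v\in B}E(v)$.

\begin{lemma}
\label{gadget}
There is a multigraph $H^*$, consisting of $m$ copies of each edge of $H$
and some loops, for which the following objects exist: an integer matrix
$L$ with $\Lambda+m$ columns and a row for each edge or loop, an integer row
vector $c_B$ for each bag, quadratic forms $A_v$ on $E(v)$, and quadratic
forms $q_{BB'}=-q_{B'B}$ on $C_{BB'}$ for $B\sim B'$. They satisfy:
\begin{enumerate}
\item[(a)]
For each bag $B$ the form $P_B=\sum_{v\in B}A_v+\sum_{B'\sim B}q_{BB'}$ on
$E(B)$ is positive semidefinite, and its kernel is the column space of
$L_{E(B)}$.
\item[(b)]
For $v\in B$, the row space of $L_{E(v)}$ contains $c_B$ and all rows of
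$L_{E(B)}$.
\item[(c)]
For any two adjacent bags, the $\Lambda$ rows of $L$ indexed by the edges
between them, together with all $m$ vectors $c_B$, form a basis of
$\mathbb{R}^{\Lambda+m}$.
\end{enumerate}
\end{lemma}

\pf{Proof} Root the tree at a bag $B_0$, pick $\rho\in B_0$, and apply
Lemma \ref{rubber} with $d=\lambda+1$. For now we work in this single copy
of $H$. The rank of $L_{E(v)}$ is $\lambda+1$ for $v\in B_0$, and at least
$\lambda$ for all $v$.

For a bag $B\neq B_0$ let $S_B$ be the union of $B$ and its descendants,
and let $C_B$ be the set of $\lambda$ edges from $B$ to its parent. For
$y\in\mathbb{R}^{C_B}$ define
$$
q_B(y)=\min\Big\{\sum_{v\in S_B}A_v(z):\ z_{C_B}=y\Big\}.
$$
The minimum is over the values on the edges inside $S_B$. The sum is
positive definite in these variables, so the minimizer is unique and linear
in $y$, and $q_B$ is a quadratic form. If $B'$ is the parent of $B$, set
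$q_{B'B}=q_B$ and $q_{BB'}=-q_B$.

The value $P_{B_0}(z)$ is the minimum of $A$ over all extensions of $z$ to
the remaining edges. This gives (a) for $B_0$.

For $B\neq B_0$, the value $P_B(z)+q_B(z)$ is the minimum of
$\sum_{v\in S_B}A_v$ over all extensions of $z\in\mathbb{R}^{E(B)}$. Hence
$P_B(z)\geq0$, with equality exactly when $z$ is the restriction of the
minimizer belonging to $z_{C_B}$. So the kernel of $P_B$ has dimension
$\lambda$ and projects bijectively onto $\mathbb{R}^{C_B}$. It contains the
column space of $L_{E(B)}$, because every vector $Lx$ minimizes $A$, and
the forms $A_v$ with $v\notin S_B$ do not involve edges inside $S_B$. Since
$L_{E(v)}$ has rank at least $\lambda$ for $v\in B$, the two spaces are
equal, and $L_{E(v)}$, $L_{E(B)}$ and $L_{C_B}$ all have rank exactly
$\lambda$.

Choose an integer vector $c_{B_0}$ outside the row spaces of all the
matrices $L_{C_B}$. These are finitely many hyperplanes in
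$\mathbb{R}^{\lambda+1}$. The row space of $L_{E(v)}$ contains $c_{B_0}$
for all $v\in B_0$, as it is the whole space.

Carry out this construction for each of the $m$ choices of $B_0$, using a
separate copy of the edges of $H$ each time. Let $L$ be the block diagonal
matrix with the $m$ resulting blocks, pad each $c_{B_0}$ with zeros outside
its block, and add the corresponding forms. Properties (a), (b) and (c) now
follow block by block. \done

Let $p$ be a large prime that divides none of the determinants arising in
(c). For $a\in\mathbb{F}_p$ put
$$
\XX_a=\{x\in\{0,\ldots,p-1\}^{\Lambda+m}:\ c_Bx\equiv a \pmod p
\mbox{ for every bag } B\},
$$
and let $\XX=\bigcup_a\XX_a$. By (c), $|\XX_a|=p^\Lambda$. We call
$x\in\XX_a$ a {\em letter} with {\em payload} $a$. Write
$$
Lx=z(x)+u(x),
$$
where the entries of $z(x)$ lie in $\{0,\ldots,p-1\}$ and those of $u(x)$
are divisible by $p$. Call $z_e(x)$ the {\em label} of $x$ on $e$, call
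$u(x)$ its {\em carry}, and call $(L_{E(B)}x,c_Bx)$ its {\em $B$-view}.

The entries of $u(x)/p$ are integers bounded in terms of $L$ alone. So the
number of possible carries is at most a constant $K_0$ that does not depend
on $p$. Put $K=4^mK_0$, and fix $p\geq 3K^6$.

These notions apply to words over $\XX$ letter by letter. A family
$(x^v)_{v\in V}$ of letters, or of words of equal length, is
{\em consistent} if $z_e(x^v)=z_e(x^{v'})$ for every edge $e=vv'$ of $H^*$.
A word is {\em $\eta$-typical} if its vector of letter frequencies is
within $\ell_1$-distance $\eta$ of the uniform distribution on $\XX$. The
following lemma is the heart of the protocol.

\begin{lemma}
\label{stage}
There is an $\eta>0$ such that for every $D$ there is a function
$h:\XX^D\to\{1,\ldots,K^D\}$ with the following property. Let
$(x^v)_{v\in V}$ be a consistent family of $\eta$-typical words of length
$D$, and suppose that $v\mapsto h(x^v)$ is constant on each bag. Then for
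each bag $B$ the words $x^v$, $v\in B$, have the same $B$-view.
\end{lemma}

\pf{Proof} Identify each $q_{BB'}$ with its symmetric matrix. For $v\in B$
and a letter $x$ define
$$
\phi_v(x)=A_v(Lx)+\sum_{B'\sim B}\ \sum_{e\in C_{BB'}\cap E(v)}
\big(2z_e(x)+u_e(x)\big)\big(q_{BB'}u(x)\big)_e .
$$
Consider first a consistent family of letters $(x^v)$ in which all the
letters of each bag $B$ have the same carry $u^B$. Let $z$ be the vector of
common labels, so that $z+u^B$ agrees with $Lx^v$ on $E(v)$ for $v\in B$.
Any symmetric $q$ satisfies $q(z+u)=q(z)+\sum_e(2z_e+u_e)(qu)_e$, and each
edge of $C_{BB'}$ has exactly one end in $B$. Therefore
$$
P_B(z+u^B)=\sum_{v\in B}\phi_v(x^v)+\sum_{B'\sim B}q_{BB'}(z).
$$
When we sum over the bags the terms $q_{BB'}(z)$ cancel in pairs, leaving
\begin{equation}
\label{identity}
\sum_BP_B(z+u^B)=\sum_{v\in V}\phi_v(x^v).
\end{equation}
Note that different bags may have different carries here.

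By (a), the value of (\ref{identity}) is nonnegative, and it is zero when
all the letters are equal. Thus $\sum_v\phi_v(x)=0$ for each $x$, and the
averages $\bar\phi_v$ of $\phi_v$ over $\XX$ satisfy $\sum_v\bar\phi_v=0$.
Conversely, suppose the value is zero. For each $B$ there is then a real
vector $y$ with $z+u^B=Ly$ on $E(B)$. For $v\in B$ we get
$L_{E(v)}x^v=L_{E(v)}y$, so by (b) the $B$-view of $x^v$ is
$(L_{E(B)}y,c_By)$, which does not depend on $v$.

There are finitely many families of letters. Choose $\beta,\Phi>0$ so that
every nonzero value of (\ref{identity}) is at least $\beta$, and
$|\phi_v|\leq\Phi$ for all $v$. Put $\theta=1/\log|\XX|$ and
$\eta=\theta\beta/(k\Phi)$.

The $B$-view of a word is a string of length $D$ over an alphabet of size
at most $|\XX|$. A Hamming ball of radius $\theta D$ contains at most
$2^D|\XX|^{\theta D}=4^D$ such strings. We can therefore color the strings
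greedily with $4^D$ colors so that distinct strings at distance at most
$\theta D$ get distinct colors. Let $h(x)$ record the $D$ carries of $x$
and, for every bag $B$, the color of its $B$-view. It takes at most $K^D$
values.

Now take a family of words as in the statement. Identity (\ref{identity})
applies in each of the $D$ positions, and by typicality
$$
\sum_{i=1}^D\sum_v\phi_v(x_i^v)\leq D\sum_v(\bar\phi_v+\eta\Phi)
=\theta\beta D .
$$
Hence (\ref{identity}) vanishes in all but at most $\theta D$ positions.
The $B$-views of two players in $B$ are thus at distance at most
$\theta D$. They have the same color, and so they are equal. \done

\pf{Proof of Theorem \ref{main}, part 1} Only the upper bound needs proof.
Let $\eta$ be as in Lemma \ref{stage}, and write typical for
$\eta$-typical. For $D$ divisible by $p$, call a word in $\mathbb{F}_p^D$
{\em balanced} if each symbol occurs in it $D/p$ times. There are at least
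$(p!)^{D/p}\geq(p/3)^D\geq K^{6D}$ balanced words.

Choose a word of $\XX^D$ uniformly among those with a given balanced
payload. Its letters are independent, and the frequency of each letter has
mean $1/|\XX|$ and variance at most $1/D$. By Chebyshev's Inequality the
word fails to be typical with probability at most $C/D$, where
$C=|\XX|^3/\eta^2$.

Let $T$ be the least multiple of $p$ with $p^{\Lambda T}\geq2^{n+1}$. Fix a
positive integer $a$, independent of $n$, with $p2^a\geq4C$. Let $b$ be the
largest integer with $p(2^a+\cdots+2^b)\leq T$. Since $n$ is large, $b>a$.
Write $T=D_1+\cdots+D_J$, where
$$
D_J=p2^a,\quad D_{J-1}=p2^{a+1},\quad\ldots,\quad D_2=p2^{b-1},
$$
so that $p2^b\leq D_1<3p2^b$. Then $D_j\leq6D_{j+1}$ for $j<J$, and
$\sum_jC/D_j\leq1/2$. For $j<J$ let $h_j$ be the function of Lemma
\ref{stage} for length $D_j$. As $K^{D_j}\leq K^{6D_{j+1}}$, we may assume
that its values are balanced words of length $D_{j+1}$.

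A {\em chain} is a sequence of words $(X_1,\ldots,X_J)$, with
$X_j\in\XX^{D_j}$, in which the payload of $X_1$ is a fixed balanced word
and the payload of $X_{j+1}$ is $h_j(X_j)$ for $j<J$. Given the earlier
words there are exactly $p^{\Lambda D_j}$ choices for $X_j$. So there are
$p^{\Lambda T}$ chains, and in at least half of them all $J$ words are
typical. Assign distinct chains of this kind to the $2^n$ inputs.

In the protocol, each player computes the chain of his input. For each edge
$e$ of $H^*$ that is not a loop, one end sends the $T$ labels of his chain
on $e$ to the other end, using $\lceil T\log p\rceil$ bits. In addition,
each player sends his last word $X_J$ to his parent in a fixed spanning
tree of $G$. A player accepts if everything he receives agrees with his own
chain. Since $D_J$ is a constant and $T\log p\leq n/\Lambda+O(1)$, the
total number of bits is
$$
\Lambda\, fc(G)\lceil T\log p\rceil+O(1)=fc(G)n+O(1).
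$$

Equal inputs are clearly accepted. Suppose that everybody accepts, and let
$(X_j^v)_j$ be the chain of $v$. For each $j$ the family $(X_j^v)_v$ is
consistent and consists of typical words.

We first show, by downward induction on $j$, that for each bag $B$ the
words $X_j^v$, $v\in B$, have the same $B$-view. For $j=J$ all the words
are equal. Suppose the assertion holds for $j+1$. The $B$-view of a word
determines its payload, so $h_j(X_j^v)$ is constant on each bag. Lemma
\ref{stage} now gives the assertion for $j$.

Consequently, if $v\in B$ and $v'\in B'$ with $B\sim B'$, then $X_j^v$ and
$X_j^{v'}$ have the same labels on {\em every} edge $e$ of $C_{BB'}$.
Indeed, each of $v,v'$ has the same labels on $e$ as the end of $e$ in his
own bag, and the two ends agree.

We finish by upward induction on $j$. The payload of $X_j^v$ is the same
for all $v\in V$: for $j=1$ by definition, and for $j>1$ because the words
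$X_{j-1}^v$ are already known to be equal. By (c) and the choice of $p$, a
letter is determined by its payload and its labels on $C_{BB'}$. So
$X_j^v=X_j^{v'}$ whenever $v$ and $v'$ lie in adjacent bags. The tree has
at least two nodes, and hence all the words $X_j^v$ are equal. Thus all
players have the same chain, and the same input. \done

\subsection{The lower bound}

We need a removal lemma for a particular linear hypergraph. For $r=3$ it
follows from the theorem of Fox \cite{Fo}, and the proof below adapts his
entropy increment argument.

\begin{lemma}
\label{removal}
Let $r\geq3$ and $0<\varepsilon\leq1/2$. Let $Y_{ij}=Y_{ji}$, for
$1\leq i<j\leq r$, be nonempty finite sets. Put $\Omega=\prod_{i<j}Y_{ij}$
and $\Omega_i=\prod_{j\neq i}Y_{ij}$, and write $\omega_i$ for the
projection of $\omega\in\Omega$ to $\Omega_i$. Let $F_i\subseteq\Omega_i$
have density at least $\varepsilon$, and let
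$F=\{\omega:\omega_i\in F_i\mbox{ for all }i\}$. If each projection maps
$F$ bijectively onto $F_i$, then
$$
\log^*(|\Omega|/|F|)=O_r(\log(1/\varepsilon)).
$$
\end{lemma}

\pf{Proof} Let $\mu$ denote the uniform probability measure on any of these
spaces. Suppose each $Y_{ij}$ is partitioned into at most $M$ parts.
Products of parts are called {\em cells} in $\Omega_i$ and {\em boxes} in
$\Omega$. For a cell $Q\subseteq\Omega_i$ let $d(Q)$ be the density of
$F_i$ in $Q$, and let $Q_i(\omega)$ be the cell containing $\omega_i$. Put
$$
\Psi=\sum_{i=1}^r\EE_{\omega\in F}\log d(Q_i(\omega)).
$$
Always $\Psi\leq0$, and $\Psi\geq-r\log(1/\varepsilon)$ for the trivial
partitions. If $\omega$ is uniform in $F$, then $\omega_i$ is uniform in
$F_i$. So a refinement increases $\Psi$ by
$\sum_i\EE_{\omega\in F}\Delta(Q_i(\omega))$, where $\Delta(Q)\geq0$ is the
relative entropy of the distribution of $F_i\cap Q$ among the new cells
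with respect to that of $Q$.

Put $\alpha=\varepsilon/(8r)$, $\gamma=\alpha^r/(4r)$ and
$\sigma=\varepsilon/(4rM^r)$. We claim that if
\begin{equation}
\label{sparse}
\mu(F)\leq(\alpha\sigma)^r/4,
\end{equation}
then some refinement with at most $M\cdot 2^{2M^r/\gamma^2}$ parts in each
$Y_{ij}$ increases $\Psi$ by at least $1/(16r^2)$.

Apply weak regularity \cite{FK} to each cell
$Q=\prod_{j\neq i}Z_j$ of each $\Omega_i$. It gives partitions of the sides
$Z_j$ into at most $2^{1/\gamma^2}$ parts, such that the function $g_Q$
obtained by averaging $1_{F_i}$ over the resulting subcells satisfies
\begin{equation}
\label{weak}
\Big|\EE_Q\,(1_{F_i}-g_Q)\prod_{j\neq i}s_j\Big|\leq\gamma
\quad\mbox{for all functions } s_j:Z_j\to[0,1].
\end{equation}
(If (\ref{weak}) fails, it fails for indicator functions, and splitting the
sides accordingly raises $\EE_Q\,g_Q^2$ by more than $\gamma^2$.) Take the
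common refinement of all these partitions. Each old part is a side of at
most $2M^r$ cells, so the number of new parts is as claimed.

Call $\omega\in F$ {\em good} if its old cells satisfy
$d(Q_i(\omega))\geq2\alpha$ and $\mu(Q_i(\omega))\geq\sigma$ for all $i$.
For a given $i$ these conditions fail with probability at most
$2\alpha/\varepsilon=1/(4r)$ and $M^r\sigma/\varepsilon=1/(4r)$,
respectively. Thus at least half of $F$ is good.

Fix a good $\omega$, with box $X$ and cells $Q_i$. Then
$\mu(X)=\prod_i\mu(Q_i)^{1/2}\geq\sigma^r$, so by (\ref{sparse}) we have
$\EE_X\prod_i1_{F_i}\leq\alpha^r/4$. Replace the factors $1_{F_i}$ by
$g_{Q_i}$ one at a time. When the coordinates not in $\Omega_i$ are fixed,
each other factor depends on a single coordinate of $\Omega_i$. By
(\ref{weak}) each replacement therefore changes the average by at most
$\gamma$, and $\EE_X\prod_ig_{Q_i}\leq\alpha^r/2$.

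It follows that some $g_{Q_i}$ is less than $\alpha$ at each point of at
least half of $X$. So for some $i$ the set $U=\{g_{Q_i}<\alpha\}$ occupies
a fraction $\nu\geq1/(2r)$ of $Q_i$. It contains at most a fraction
$\alpha\nu/d(Q_i)\leq\nu/2$ of $F_i\cap Q_i$. As $U$ is a union of new
cells, Pinsker's Inequality gives $\Delta(Q_i)\geq2(\nu/2)^2\geq1/(8r^2)$.
Averaging over $\omega$ proves the claim.

Start with the trivial partitions and refine as long as (\ref{sparse})
holds. This stops after at most $16r^3\log(1/\varepsilon)$ steps. At that
point $M$ is at most a tower of twos of height $O_r(\log(1/\varepsilon))$,
and $|\Omega|/|F|<4(\alpha\sigma)^{-r}$. The lemma follows. \done

\pf{Proof of Theorem \ref{main}, part 2} Let $S_1,\ldots,S_r$ be a tight
partition. Consider a protocol that sends $b(e)$ bits along each edge $e$,
and $fc(G)n+R$ bits in total. Since $g$ is a maximum packing, summing over
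all cuts gives
$$
\sum g(S)\big(b(\delta(S))-n\big)\leq\sum_eb(e)-fc(G)n=R .
$$
All terms on the left are nonnegative, and $g(S_i)>0$ by (\ref{slack}).
Hence $b(\delta(S_i))\leq n+\kappa$ for all $i$, for some $\kappa$ with
$1\leq\kappa=O(R+1)$.

Let $Y_{ij}$ be the set of all binary strings whose length is the number of
bits exchanged between $S_i$ and $S_j$. The run on $x$ defines a point
$\tau(x)\in\Omega$. Let $F_i=\{\tau(x)_i:x\in\{0,1\}^n\}$. By Lemma
\ref{paste} for the partition $S_i,V-S_i$, the map $x\mapsto\tau(x)_i$ is
injective. So $|F_i|=2^n\geq2^{-\kappa}|\Omega_i|$. By the same lemma for
$S_1,\ldots,S_r$, the set $F$ consists exactly of the $2^n$ points
$\tau(x)$. Finally $|\Omega|^2=\prod_i|\Omega_i|\geq2^{3n}$, and hence
$|\Omega|/|F|\geq2^{n/2}$. Lemma \ref{removal} yields
$\log^*n=O(\kappa)=O(R+1)$. \done

\pf{Proof of Corollary \ref{cor}}
\begin{enumerate}
\item
If $fc(G)=k/2$, every minimum cover has $\sum_vw(\delta(\{v\}))=k$, so the
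singletons form a tight partition. Hamiltonian graphs have $fc(G)=k/2$
\cite{AES}. The last assertion follows from Lemma \ref{bags}.
\item
Here $fc(G)=t$ \cite{AES}. A cut that splits the side of size $s$ has at
least $t>s$ edges. Any other cut separates some $j\geq1$ vertices of the
larger side from the rest, and has $js$ edges. Thus the constant weight
$1/s$ is a minimum cover, and a tight set can only be a single vertex of
the larger side or the complement of one. Such sets cannot form a tight
partition.
\item
By \cite[Corollary 2.4]{AES} and its proof, $fc(G)=|E|/2$. Cycles are
covered by part 1, so suppose $G$ is not a cycle. The maximum packing given
in that proof is positive on $\delta(\{v\})$ for each vertex $v$ of degree
$2$, and on $\delta(P)$ for each maximal path $P$ of such vertices. All
these sets are therefore tight. If some $P$ has at least two vertices, its
singletons and $V-P$ form a tight partition.

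Otherwise $G$ is obtained from a $2$-edge connected loopless multigraph
$G_0$ by subdividing each edge once. Suppose $G_0$ has a cut with two
edges, subdivided by $v$ and $v'$, and let $S,S'$ be the two sides of
$G-\{v,v'\}$. For every minimum cover,
$$
w(\delta(S))+w(\delta(S'))=w(\delta(\{v\}))+w(\delta(\{v'\}))=2,
$$
so $S,S',\{v\},\{v'\}$ is a tight partition. If instead $G_0$ is $3$-edge
connected, then under the minimum cover $w=1/2$ the only cuts of weight $1$
are those around single vertices of degree $2$. As in part 2, there is no
tight partition. \hfill$\Box$
\end{enumerate}

\section{Open problems}

\begin{itemize}
\item
For graphs with a tight partition we have not determined the order of the
overhead, only that it lies between $\Omega(\log^*n)$ and $O(\sqrt n)$. For
the triangle this is the Ruzsa--Szemer\'edi problem. Is there a graph whose
overhead is $\Theta(\log^*n)$? Natural candidates are $K_4$ and the
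Petersen graph.
\item
The constant in part 1 of Theorem \ref{main} is very large. Can it be made
polynomial in $k$?
\item
Suppose the number of bits on each edge is prescribed up to an additive
constant, by a cover that need not have minimum weight. Which covers admit
a protocol? The proof of Lemma \ref{bags} uses minimality. Already the
triangle with weights $a,a,1-a$, where $1/2<a<1$, leads to the question of
how many induced matchings of linear size a graph can be decomposed into.
\end{itemize}

\end{document}
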